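\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mst}{\overline{\mathcal M}_{g,k}(X,A)}
\newcommand{\Mlog}{\overline{\mathcal M}^{\log}_{g,\mfs}(X,D,A)}

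\begin{document}
\title{Compactness for Log Pseudoholomorphic Curves:\\ A Linear Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Farajzadeh-Tehrani's compactness theorem for log $J$-holomorphic curves relative to a simple normal crossings symplectic divisor. On any $J$-holomorphic curve, each component of the divisor induces a holomorphic line bundle with a section. Once the underlying stable maps converge, the log data can therefore be controlled by the maximum principle and Montel's theorem. The proof applies to every almost complex structure for which log curves are defined, including the two special classes treated originally. The forgetful map to stable maps is a local embedding in uniformizing charts, and a global embedding in genus zero. A genus one example shows that the charts are needed: for the underlying topological spaces, the local embedding statement is false.
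\end{abstract}

\tableofcontents

%--------------------------------------------------------------
\section{Introduction}

To count curves with prescribed tangencies to a divisor $D\subset X$, one needs a compact moduli space on which the tangency orders are defined. The difficulty is that components of a limiting curve may lie in $D$. For smooth $D$, relative Gromov--Witten theory deals with this by expanding the target \cite{IP1,LR,Li}. For normal crossings divisors there are the algebraic log theory \cite{Ch,AC,GS} and the analytic approaches of Parker \cite{P2} and Ionel \cite{I}. Farajzadeh-Tehrani \cite{FT1} found a compactification that leaves the target unchanged and records only some meromorphic sections on the components that lie in $D$. This paper gives a new proof of its compactness.

\subsection{Stable maps and SNC divisors}

Let $(X,\omega)$ be a closed symplectic manifold, and write $[N]=\{1,\ldots,N\}$. Let $D=\bigcup_{i\in[N]}D_i$ be a simple normal crossings (or \textbf{SNC}) symplectic divisor in the sense of \cite{FMZ}. In particular, each $D_i$ is a closed symplectic submanifold of real codimension two. We denote by $\cJ(X,D,\omega)$ the set of $\omega$-tame almost complex structures $J$ such that
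\begin{equation}\label{J_e}
J(T_xD_i)=T_xD_i\quad\text{and}\quad N_J(T_xX,T_xX)\subset T_xD_i
\qquad\forall~i\in[N],~x\in D_i,
\end{equation}
where $N_J(Y,Z)=[Y,Z]+J[Y,JZ]+J[JY,Z]-[JY,JZ]$ is the Nijenhuis tensor. Given $J$, let $\Mst$ be the space of isomorphism classes of stable $J$-holomorphic maps of genus $g$ and degree $A$ with $k$ marked points, with the Gromov topology. Near a stable map $h$, it is the quotient $V/\Aut(h)$ of a \textbf{uniformizing chart} $V$; see Section~\ref{Gromov_ss}.

\subsection{Log compactification and the main result}

For $J\in\cJ(X,D,\omega)$ and contact data $\mfs=(s_{ai})\in(\Z^N)^k$, let $\Mlog$ be the set of isomorphism classes of stable log maps. We recall the definition in Section~\ref{Log_ss}. Forgetting the meromorphic sections gives a map
$$
\iota\colon\Mlog\longrightarrow\Mst.
$$

\begin{theorem}\label{Main_th}
Let $D$ be an SNC symplectic divisor in a closed symplectic manifold $(X,\omega)$, and let $J\in\cJ(X,D,\omega)$. The following hold for all $A\in H_2(X,\Z)$, $g,k\in\N$, and $\mfs\in(\Z^N)^k$.
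\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item Log-Gromov convergence is the convergence of a compact metrizable (hence Hausdorff) topology on $\Mlog$. The map $\iota$ is continuous and has finite fibers.
\item The map $\iota$ is a local embedding in uniformizing charts. That is, let $f$ be a log map over a stable map $h$, and let $V$ be a small chart around $h$. Then a neighborhood of $[f]$ is homeomorphic to $W/\Aut(f)$ for a closed $\Aut(f)$-invariant subset $W\subset V$, and on it $\iota$ is induced by the inclusion $W\subset V$. In particular, $\iota$ is a topological embedding near $[f]$ whenever $\Aut(f)=\Aut(h)$.
\item If $g=0$, then $\iota$ is a topological embedding.
\end{enumerate}
\end{theorem}

\noindent
This is \cite[Thm~1.4]{FT1}, with the two differences explained in the next remarks.

\begin{remark}
In \cite{FT1}, $J$ is assumed either to be K\"ahler or to come from the class $\mathrm{AK}(X,D)$ of structures that have a standard form near $D$. Both are special cases of (\ref{J_e}); see Remark~\ref{AK_rmk}. An extension to a larger class was anticipated in \cite[Rmk~1.5]{FT1}.
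\end{remark}

\begin{remark}\label{False_rmk}
In \cite{FT1}, $\iota$ is asserted to be a local embedding of topological spaces at every point, with no condition on automorphisms. \emph{In that literal form the assertion is false}, already for $X=\PP^1$ and $g=1$, and no other choice of compact topology repairs it; see Proposition~\ref{Example_prp}. Part (2) is the corrected statement. All other assertions of \cite[Thm~1.4]{FT1} are proved here as stated there.
\end{remark}

\subsection{The method and earlier work}

The proof in \cite[Sec~3]{FT1}, following \cite{IP1}, rescales the maps in the directions normal to $D$ and applies nonlinear compactness theorems to the rescaled maps. Its main step, \cite[Prp~3.15]{FT1}, relates the rescaling parameters to the gluing parameters of the domain. That step uses a bubbling analysis of auxiliary maps and requires a local $\C^*$-symmetry of $J$. Sequences with nodal domains then need a further argument. The later treatments known to us \cite{FT2,Po,BH} adapt or invoke this proof.

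Here Gromov's theorem is applied only to the underlying stable maps. The log data are sections of holomorphic line bundles. On a neck $zz'=\ve$ such a section has the form $c\,z^s\exp(\phi)$, and the main step of \cite{FT1} reduces to the identity $c\,z^s=(c\,\ve^s)(z')^{-s}$. One estimate remains, namely that the sections have bounded oscillation away from the necks and marked points. It follows from the maximum principle. Smooth and nodal domains, inside or outside $D$, are handled together. We use the definitions of \cite{FT1}, but none of its results.

Several of the ideas come from elsewhere. Treating a divisor as a line bundle with a section is the Deligne--Faltings point of view used in \cite{Ch,AC}. Lemma~\ref{Bundle_lm} gives a continuous analogue of Parker's $\dbar\log$-compatibility \cite[Sec~14]{P1}. Lemma~\ref{Frame_lm} is the similarity principle of Carleman, Bers, and Vekua, applied on a neck; the Cauchy integral is used on degenerating curves in \cite{Si}. The flow argument in Proposition~\ref{Osc_prp} is akin to the use of Kirchhoff's laws in \cite{GKN} and to the counting argument in \cite[Lmm~2.15]{FT1}. A relation between gluing parameters and leading coefficients appears already in \cite{IP2}. Finally, we retain three devices from \cite{FT1}: taking logarithms of parameters to obtain tropical data, separating lifts by winding numbers, and the tree argument in genus zero.

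\subsection{Outline}

In Section~\ref{Log_s}, we construct the line bundles, define log maps in terms of them, and merge the two conditions in that definition into one. In Section~\ref{Cpt_s}, we prove a sequential compactness theorem and deduce Theorem~\ref{Main_th}. Section~\ref{Aut_s} contains the example announced in Remark~\ref{False_rmk}.

%--------------------------------------------------------------
\section{Log pseudoholomorphic maps}\label{Log_s}

From now on $J\in\cJ(X,D,\omega)$ is fixed. The purpose of this section is to describe the components inside and outside $D_i$ in the same terms.

\subsection{Divisors and $\dbar$-operators}

A \textbf{continuous $\dbar$-operator} on a smooth complex line bundle $L\to X$ is an operator that has the form $\dbar-\alpha$ in each smooth local trivialization, where $\alpha$ is a continuous $(0,1)$-form. It makes $u^*L$ a holomorphic line bundle for every $J$-holomorphic map $u$. To see this, recall that on the closed unit disk $\Delta$ the Cauchy transform
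\begin{equation}\label{Cauchy_e}
T\colon L^3(\Delta)\longrightarrow W^{1,3}(\Delta)\subset C^0(\Delta),\qquad
Ta(z)=\frac1\pi\int_\Delta\frac{a(y)}{z-y}\,d^2y,
\end{equation}
is bounded and satisfies $\partial_{\bar z}Ta=a$. If $u^*\alpha=a\,d\bar z$, then $\exp(Ta)$ is a nowhere zero solution of $\dbar\zeta=(u^*\alpha)\zeta$. By Weyl's lemma, the other solutions are its multiples by holomorphic functions.

If $u$ maps into $D_i$, then $u^*\cN_XD_i$ also has a holomorphic structure, given by the normal part of the linearized Cauchy--Riemann operator $\mathrm D_u$. In \cite{FT1} this structure is defined through a connection $\widehat\nabla$ on $TX$. The two descriptions agree, because $\mathrm D_u\xi=(\widehat\nabla\xi)^{0,1}+\frac14N_J(\xi,du)$ by \cite[Sec~3.1]{MS} and the last term is tangent to $D_i$.

\begin{lemma}\label{Bundle_lm}
For each $i\in[N]$, there are a smooth complex line bundle $L_i\to X$ with a continuous $\dbar$-operator and a smooth section $\sigma_i$ in the kernel of this operator, such that
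\begin{enumerate}[label=$(\alph*)$,leftmargin=*]
\item $\sigma_i^{-1}(0)=D_i$, and $d\sigma_i$ induces a complex linear isomorphism $\cN_XD_i\cong L_i|_{D_i}$;
\item the pullback of this isomorphism by any $J$-holomorphic map into $D_i$ is holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
On a tubular neighborhood of $D_i$, take the pullback of $\cN_XD_i$ with its tautological section. This section trivializes the bundle off $D_i$, so the pair extends to a pair $(L_i,\sigma_i)$ on $X$ satisfying (a). In a local trivialization, $\sigma_i$ is a function $w$ with $\dbar w=0$ along $D_i$. Hence
$$
\dbar w=w\,\alpha_0+\bar w\,\beta
$$
for some smooth $(0,1)$-forms $\alpha_0$ and $\beta$. For vector fields $Y,Z$ of type $(0,1)$ we have $N_J(Y,Z)=4[Y,Z]^{1,0}$. Along $D_i$, condition (\ref{J_e}) therefore gives
\begin{equation}\label{Bracket_e}
0=\tfrac14\,dw\big(N_J(Y,Z)\big)=Y(Zw)-Z(Yw)=(d\bar w\wedge\beta)(Y,Z).
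\end{equation}
Thus $\beta=b\,d\bar w$ along $D_i$. A change of trivialization $w\mapsto\chi w$ multiplies $b$ by $\chi/\bar\chi^2$, so $b$ is a section of $L_i\otimes\bar L_i^{-2}$ over $D_i$. Extend it smoothly to $X$, with support so close to $D_i$ that $|b\bar\sigma_i^2|\le|\sigma_i|$. Now replace $\sigma_i$ by $\sigma_i-\frac12b\bar\sigma_i^2$. This preserves (a), and the new function $w$ satisfies $\dbar w=w\alpha_0+O(|w|^2)$. Therefore $\alpha=\dbar w/w$ extends continuously over $D_i$. Since $w\mapsto\chi w$ adds $\dbar\chi/\chi$ to $\alpha$, the operators $\dbar-\alpha$ define a continuous $\dbar$-operator on $L_i$. It annihilates $\sigma_i$.

For (b), note that every smooth map $u$ from a Riemann surface satisfies
$$
\dbar(w\circ u)=\partial w\circ\dbar_Ju+(w\circ u)\,\alpha\circ\partial_Ju.
$$
Differentiate this in a direction $\xi$ at a $J$-holomorphic map into $D_i$. There $\dbar_Ju$ and $w\circ u$ vanish, so we get $dw(\mathrm D_u\xi)=(\dbar-u^*\alpha)\big(dw(\xi)\big)$. This is (b).
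\end{proof}

\begin{remark}\label{AK_rmk}
In the two cases of \cite{FT1}, the correction of $\sigma_i$ is unnecessary. In the K\"ahler case one takes $L_i=\mathcal O_X(D_i)$. In the case of $\mathrm{AK}(X,D)$, near $D_i$ the structure $J$ is induced by a connection on $\cN_XD_i$. If $w$ is a fiber coordinate and $\theta$ is the connection form, then $dw+w\theta$ has type $(1,0)$. In both cases one can take $\beta=0$, and (\ref{Bracket_e}) read backwards shows that (\ref{J_e}) holds.
\end{remark}

\subsection{Log moduli spaces}\label{Log_ss}

Let $h=(u,\Sigma,z^1,\ldots,z^k)$ be a stable map. Its dual graph has a vertex $v\in\V$ for each component $\Sigma_v$ of the normalization, and its set of edges $\E$ is the set of nodes. Put
$$
u_v=u|_{\Sigma_v},\qquad I_v=\{i\in[N]\colon u_v(\Sigma_v)\subset D_i\}.
$$
A \textbf{special point} $e$ is a marked point or a preimage of a node, and $\Sigma_{v(e)}$ is the component containing it. Let $\Sigma_v^*$ be the complement of the special points in $\Sigma_v$. Let $\vec\E$ be the set of preimages of nodes. For $e\in\vec\E$, we write $e'$ for the other preimage of the same node, and regard $e$ as an edge oriented from $v(e)$ to $v(e')$. A quantity attached to a node may be indexed by either preimage.

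\begin{definition}[{\cite[Dfn~2.4]{FT1}}]\label{PreLog_df}
A \textbf{pre-log map} of contact type $\mfs$ over $h$ consists of nonzero meromorphic sections $\zeta_{v,i}$ of $u_v^*L_i$, for $v\in\V$ and $i\in[N]$, subject to the following.
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item If $i\notin I_v$, then $\zeta_{v,i}=\sigma_i\circ u_v$. If $i\in I_v$, then $\zeta_{v,i}$ is given only up to a factor in $\C^*$.
\item The section $\zeta_{v,i}$ has no zeros or poles in $\Sigma_v^*$.
\item The orders $s_{e,i}=\operatorname{ord}_e\zeta_{v(e),i}$ satisfy $s_{e,i}=s_{ai}$ if $e=z^a$, and $s_{e',i}=-s_{e,i}$ if $e\in\vec\E$.
\end{enumerate}
\end{definition}

\noindent
A meromorphic section is determined up to a constant by its divisor. Hence \emph{a pre-log map over $h$ is determined by its orders at the nodes}.

Choose representatives $\zeta_{v,i}$ and a holomorphic coordinate $z_e$ centered at each $e\in\vec\E$. The leading coefficients and their ratios are
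$$
\eta_{e,i}=\lim_{z_e\to0}z_e^{-s_{e,i}}\zeta_{v(e),i}\in L_i|_{u(e)}\setminus\{0\},
\qquad
\eta=\big(\eta_{e',i}/\eta_{e,i}\big)\in(\C^*)^{\vec\E\times[N]}.
$$
Define a linear map $\varrho$ and the corresponding homomorphism of tori $P$ by
\begin{align*}
\varrho&\colon\R^\E\oplus\bigoplus_{v\in\V}\R^{I_v}\longrightarrow\R^{\vec\E\times[N]},
&\varrho(\lambda,\tau)_{e,i}&=s_{e,i}\lambda_e+\tau_{v(e),i}-\tau_{v(e'),i},\\
P&\colon(\C^*)^\E\times\prod_{v\in\V}(\C^*)^{I_v}\longrightarrow(\C^*)^{\vec\E\times[N]},
&P(\delta,t)_{e,i}&=\delta_e^{s_{e,i}}\,t_{v(e),i}\,/\,t_{v(e'),i}.
\end{align*}
Here $\tau_{v,i}=0$ and $t_{v,i}=1$ for $i\notin I_v$.

\begin{definition}[{\cite[Dfn~2.8]{FT1}}]\label{Log_df}
A pre-log map is a \textbf{log map} if
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item the kernel of $\varrho$ contains a vector all of whose coordinates are positive, and
\item $\eta$ lies in the image of $P$.
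\end{enumerate}
An isomorphism of log maps is an isomorphism of the underlying stable maps that matches the sections up to constant factors. The isomorphism classes of log maps of genus $g$, degree $A$, and contact type $\mfs$ form the set $\Mlog$.
\end{definition}

\begin{remark}
These are the definitions of \cite{FT1}, rewritten by means of Lemma~\ref{Bundle_lm}. For $i\in I_v$ we have $u_v^*L_i=u_v^*\cN_XD_i$. For $i\notin I_v$, the order and leading coefficient of $\sigma_i\circ u_v$ are the contact order and the leading normal Taylor coefficient of $u_v$ along $D_i$. Condition (2) is the condition $\operatorname{ob}_\Gamma=1$ of \cite{FT1}. We have only added redundant equations: those for $e'$ are equivalent to those for $e$, and those with $i\notin I_{v(e)}\cup I_{v(e')}$ are trivial. Finally, an automorphism of $h$ that fixes all components and special points preserves the divisors of the sections. So a log map has finitely many automorphisms exactly when the underlying map does.
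\end{remark}

\begin{lemma}\label{Criterion_lm}
For a pre-log map, with any choice of representatives and coordinates, the following are equivalent.
\begin{enumerate}[label=$(\alph*)$,leftmargin=*]
\item It is a log map.
\item The equation $P(x)=\eta$ has solutions all of whose coordinates are arbitrarily small.
\item There is a sequence $x_n$, with all coordinates tending to $0$, such that $P(x_n)\to\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing the choices multiplies $\eta$ by an element of the image of $P$, so (a) does not depend on them. Assume (a), and let $(\lambda,\tau)\in\ker\varrho$ be positive. Multiplying one solution of $P(x)=\eta$ by $(r^{\lambda_e},r^{\tau_{v,i}})\in\ker P$, with $r>0$ small, gives (b). Clearly (b) implies (c).

Assume (c). The image of $P$ is a subtorus, hence closed, so it contains $\eta$. All coordinates of $y_n=-\log|x_n|$ tend to $+\infty$, while $\varrho(y_n)=-\log|P(x_n)|$ is bounded. Thus $y_n$ stays within a bounded distance of $\ker\varrho$. For large $n$, its orthogonal projection to $\ker\varrho$ is positive.
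\end{proof}

%--------------------------------------------------------------
\section{Compactness}\label{Cpt_s}

We first collect the facts about ordinary stable maps that we need; none of them involves $D$. We then state and prove the sequential compactness result, Theorem~\ref{Seq_th}, and deduce Theorem~\ref{Main_th} from it.

\subsection{Classical Gromov convergence}\label{Gromov_ss}

Let $\cC\to B$ be a holomorphic family of $k$-marked nodal curves, and let $\Sigma=\cC_b$ be a fiber. Near a smooth point of $\Sigma$, a holomorphic function $z$ on $\cC$ identifies a piece of each nearby fiber with the \textbf{disk} $\Delta$. At a marked point $e$ we call this function $z_e$, and choose it to vanish on the marked section. Near a node with preimages $e$ and $e'$, two functions identify a piece of each nearby fiber with a \textbf{neck}
$$
\{(z_e,z_{e'})\in\Delta^2\colon z_ez_{e'}=\ve_e\}.
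$$
The gluing parameter $\ve_e$ is a function on the base, and it vanishes at $b$. These pieces can be shrunk by rescaling the coordinates.

Stable maps $h_n=(u_n,\Sigma_n)$ of degree $A$ \textbf{converge in $\cC$} to a stable map $h=(u,\Sigma)$ of degree $A$ if their marked domains are identified with fibers $\cC_{b_n}$, where $b_n\to b$, and $u_n\to u$ uniformly and in $C^\infty$ on each disk. Uniform convergence means that $u_n(x_n)\to u(x)$ whenever $x_n\to x$ in $\cC$. We use the same convention for sections.

Convergence in some family is Gromov convergence. The degeneration maps used in \cite{FT1} correspond to trivializations of $\cC$ away from the nodes; see \cite[Thm~13.6]{RS} and \cite[Sec~8]{RRS}. For the following standard facts, see \cite{Gr}, \cite[Secs~10--12]{FO}, \cite{Si}, and \cite[Ch~3]{HWZ}.

\begin{theorem}\label{Gromov_th}
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
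\item Gromov convergence is the convergence of a compact metrizable topology on $\Mst$.
\item Suppose $h_n$ converges to $h$ in one family and to $h'$ in another. Along a subsequence, the identity maps of the $\Sigma_n$, viewed as maps between fibers of the two families, converge locally uniformly away from the nodes to an isomorphism $h\to h'$.
\item Every stable map $h$ has a \textbf{uniformizing chart}. This is a compact metrizable space $V$ that parametrizes stable maps $h_p$ whose domains are fibers of one family $\cC$, with $h_o=h$ for some $o\in V$. It has the following properties.
\begin{itemize}[leftmargin=*]
\item If $p_n\to p$ in $V$, then $h_{p_n}$ converges to $h_p$ in $\cC$.
\item The finite group $G=\Aut(h)$ acts compatibly on $V$ and $\cC$, fixing $o$. The isomorphisms $h_p\to h_{p'}$ are exactly those induced by the elements of $G$ taking $p$ to $p'$.
\item The map $V/G\to\Mst$ is a homeomorphism onto a neighborhood of $[h]$.
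\end{itemize}
\end{enumerate}
\end{theorem}

\noindent
One obtains such a chart by stabilizing $\Sigma$ with extra points, taking the universal deformation, and requiring the extra points to map to local slices transverse to $u$. It can be shrunk to any $G$-invariant compact neighborhood of $o$.

We also need the usual decay estimate. If $h_n$ converges to $h$ in $\cC$, then on a sufficiently small neck and for large $n$,
\begin{equation}\label{Decay_e}
|du_n|\le C|z_e|^{-1/2}\qquad\text{for}\quad|\ve_{e,n}|^{1/2}<|z_e|\le1.
\end{equation}
Here $\ve_{e,n}=\ve_e(b_n)$ may be zero, and the norm is taken in the coordinate $z_e$. Indeed, all the maps have energy $\omega(A)$, so small necks carry small energy. By \cite[Lmm~4.7.3]{MS} with $\mu=1/2$, the energy in $\{r/2\le|z_e|\le2r\}$ is then $O(r)$ for $|\ve_{e,n}|^{1/2}<r\le1$. The mean value inequality \cite[Lmm~4.3.1]{MS} gives (\ref{Decay_e}).

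\subsection{Log-Gromov convergence}

For a log map $f_n$ over $h_n$, we write $\zeta_{i,n}$ for the collection of its $i$-th sections on all components of $\Sigma_n$. The symbols $v$, $e$, and $I_v$ refer to the limit $h$.

\begin{definition}\label{Conv_df}
Log maps $f_n$ over $h_n$ \textbf{converge in $\cC$} to a log map $f=(\zeta_{v,i})$ over $h$ if $h_n$ converges to $h$ in $\cC$ and, for all $v\in\V$ and $i\in I_v$, there are $t_{v,i,n}\in\C^*$ such that
\begin{equation}\label{Conv_e}
\zeta_{i,n}/t_{v,i,n}\longrightarrow\zeta_{v,i}\qquad\text{locally uniformly on }\Sigma_v^*.
\end{equation}
\textbf{Log-Gromov convergence} is convergence in some family.
\end{definition}

\noindent
For $i\notin I_v$, (\ref{Conv_e}) holds automatically with $t_{v,i,n}=1$. This definition agrees with \cite[Dfn~3.7]{FT1}. On components not mapped into $D_i$, that definition rescales the normal coordinate of $u_n$ in a tubular neighborhood. By Lemma~\ref{Bundle_lm}(a), this coordinate equals $\sigma_i\circ u_n$ up to a relative error that tends to zero. On such components, convergence extends across the marked points by the maximum principle in the frames of Lemma~\ref{Frame_lm} below.

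\begin{theorem}\label{Seq_th}
Let $f_n$ be log maps of contact type $\mfs$ whose underlying stable maps converge to $h$ in a family $\cC$. Then a subsequence of $f_n$ converges in $\cC$ to a log map over $h$ of contact type $\mfs$.
\end{theorem}

\noindent
We prove this in the next two subsections. Throughout, $n$ is large and each $L_i$ carries a fixed Hermitian metric.

\subsection{Local behavior of the sections}

A \textbf{frame} is a continuous nowhere zero section that is holomorphic on each branch of the curve.

\begin{lemma}\label{Frame_lm}
On the sufficiently small disks or necks around any point of $\Sigma$, there are frames $\nu_n$ of $u_n^*L_i$ that converge uniformly to a frame $\nu$ of $u^*L_i$. In particular, $\log|\nu_n|$ is uniformly bounded.
\end{lemma}

\begin{proof}
We may assume that the images of these pieces lie in a compact ball over which $L_i$ is trivialized, with operator $\dbar-\alpha$. On a disk, write $u_n^*\alpha=a_n\,d\bar z$ and take $\nu_n=\exp(Ta_n)$.

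On a neck, write $u_n^*\alpha=a_{e,n}\,d\bar z_e$ on the half $|\ve_{e,n}|^{1/2}<|z_e|\le1$, and extend $a_{e,n}$ by zero to $\Delta$. These functions converge pointwise on $\Delta\setminus\{0\}$ to the coefficient of $u^*\alpha$. By (\ref{Decay_e}), they are dominated by $C|z|^{-1/2}\in L^3(\Delta)$, so they converge in $L^3$. By (\ref{Cauchy_e}), $Ta_{e,n}$ converges uniformly on $\Delta$. Do the same for $e'$ and put
$$
\nu_n=\exp\big(Ta_{e,n}(z_e)+Ta_{e',n}(z_{e'})\big).
$$
The $\dbar$-derivative of each summand is $u_n^*\alpha$ on its own half of the neck and zero on the other half. Hence $\nu_n$ is a frame, whether or not $\ve_{e,n}$ vanishes. It converges to the frame given by the same formula for $u$.
\end{proof}

\noindent
Fix disjoint such pieces around the marked points and nodes of $\Sigma$. Remove from $\Sigma_n$ the points of these pieces at which every coordinate has modulus less than $1/2$. What remains has one connected component $K_{v,n}$ for each $v\in\V$. It contains the annuli $1/2\le|z_e|\le1$ with $v(e)=v$, and converges to the corresponding compact set $K_v\subset\Sigma_v^*$. The sections of $f_n$ have no zeros or poles on it. Put
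$$
t_{v,i,n}=\max_{K_{v,n}}|\zeta_{i,n}|.
$$

Next we attach a nonzero parameter $\delta_{e,n}$, independent of $i$, to every node of $\Sigma$. If $\ve_{e,n}\ne0$, let $\delta_{e,n}=\ve_{e,n}$. The remaining nodes are the nodes of $\Sigma_n$. For these, apply Lemma~\ref{Criterion_lm}(b) to $f_n$ with the coordinates $z_e$, and absorb the vertex coordinates of a very small solution into the sections. We obtain numbers $0<|\delta_{e,n}|<1/n$ and representatives $\zeta_{i,n}$ whose orders and leading coefficients satisfy
\begin{equation}\label{Virtual_e}
\eta_{e',i,n}=\delta_{e,n}^{s_{e,i,n}}\,\eta_{e,i,n}\qquad\text{whenever }\ve_{e,n}=0.
\end{equation}
We can also ensure that $t_{v,i,n}<1/n$ whenever the component containing $K_{v,n}$ is mapped into $D_i$. On the other components $\zeta_{i,n}=\sigma_i\circ u_n$. Therefore
\begin{equation}\label{Small_e}
\delta_{e,n}\longrightarrow0,\qquad t_{v,i,n}\longrightarrow\max_{K_v}|\sigma_i\circ u|.
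\end{equation}
Since $\sigma_i\circ u_v$ is holomorphic, the last limit is zero if and only if $i\in I_v$.

For the rest of this subsection we fix $i$ and drop it from the notation. Let $e$ be a special point of $\Sigma$, and let $U_{e,n}\subset\Sigma_n$ be the part of its disk or neck where $z_e\neq0$. This is a punctured disk or an annulus, on which $\zeta_n/\nu_n$ is a nowhere zero holomorphic function. Let $s_{e,n}$ be the winding number of this function. Then there is a unique factorization
\begin{equation}\label{Normal_e}
\zeta_n=c_{e,n}\,z_e^{s_{e,n}}\exp(\phi_{e,n})\,\nu_n\qquad\text{on }U_{e,n},
\end{equation}
where $c_{e,n}\in\C^*$ and $\phi_{e,n}$ is holomorphic with mean zero on the circles $|z_e|=r$.

On a punctured disk, $\phi_{e,n}$ extends by $0$ over the center, $s_{e,n}$ is the order of $\zeta_n$ there, and $c_{e,n}\nu_n(0)$ is the leading coefficient. On an annulus, substituting $z_e=\ve_{e,n}/z_{e'}$ in (\ref{Normal_e}) gives the factorization for $e'$; in particular $\phi_{e',n}=\phi_{e,n}$. Using (\ref{Virtual_e}) in the first case and this substitution in the second, we get
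\begin{equation}\label{Neck_e}
s_{e',n}=-s_{e,n},\qquad c_{e',n}=\delta_{e,n}^{s_{e,n}}\,c_{e,n}\qquad\forall~e\in\vec\E.
\end{equation}

All these quantities are controlled by the oscillation
$$
R_n=1+\max_{v\in\V}\,\max_{K_{v,n}}\,\log\big(t_{v,n}/|\zeta_n|\big).
$$

\begin{lemma}\label{Estimate_lm}
For every special point $e$, with $v=v(e)$ and constants independent of $n$,
\begin{gather}
s_{e,n}=O(R_n),\qquad\log|c_{e,n}/t_{v,n}|=O(R_n),\label{Est1_e}\\
\log|\zeta_n/t_{v,n}|=s_{e,n}\log|z_e|+O(R_n)\qquad\text{on }U_{e,n}.\label{Est2_e}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{Normal_e}) and Lemma~\ref{Frame_lm},
$$
\log|\zeta_n/t_{v,n}|=\log|c_{e,n}/t_{v,n}|+s_{e,n}\log|z_e|+\operatorname{Re}\phi_{e,n}+O(1).
$$
The left-hand side is $O(R_n)$ for $1/2\le|z_e|\le1$. Averaging over $|z_e|=1$ and over $|z_e|=1/2$ gives (\ref{Est1_e}). It follows that $\operatorname{Re}\phi_{e,n}=O(R_n)$ on $|z_e|=1$. If $U_{e,n}$ is an annulus, the same argument for $e'$ gives this bound on the other boundary circle. By the maximum principle, the bound holds on all of $U_{e,n}$. This proves (\ref{Est2_e}).
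\end{proof}

\begin{proposition}\label{Osc_prp}
The sequence $R_n$ is bounded.
\end{proposition}

\begin{proof}
Otherwise, pass to a subsequence with $R_n\to\infty$. By (\ref{Est1_e}), we may assume that $s_{e,n}/R_n$ converges to some $r_e\in\R$ for every special point $e$. Then $r_e=0$ at the marked points and $r_{e'}=-r_e$ at the nodes. The functions
$$
\psi_{v,n}=R_n^{-1}\log|\zeta_n/t_{v,n}|
$$
are locally uniformly bounded over $\Sigma_v^*$, by the definition of $R_n$ and (\ref{Est2_e}). On small disks they differ from harmonic functions by $R_n^{-1}\log|\nu_n|$, which tends to zero. A subsequence therefore converges locally uniformly to a harmonic function $\psi_v$ on $\Sigma_v^*$. By the definition of $R_n$, some $\psi_v$ has oscillation $1$ on $K_v$.

By (\ref{Est2_e}), $\psi_{v(e)}-r_e\log|z_e|$ is bounded near $e$, and so extends harmonically over $e$. The residue theorem for the meromorphic form $\partial\psi_v$ gives
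\begin{equation}\label{Flow_e}
\sum_{v(e)=v}r_e=0\qquad\forall~v\in\V.
\end{equation}
Suppose that $r_e>0$ for some $e$. Then $r_{e'}<0$, so by (\ref{Flow_e}) some edge leaving $v(e')$ also has positive $r$. Continuing in this way, we find an oriented cycle of edges with $r_e>0$. For each such edge, (\ref{Neck_e}), (\ref{Est1_e}), and (\ref{Small_e}) give
$$
R_n^{-1}\log\big(t_{v(e'),n}/t_{v(e),n}\big)=\frac{s_{e,n}}{R_n}\log|\delta_{e,n}|+O(1)\longrightarrow-\infty.
$$
This is impossible, since the left-hand sides add up to zero around the cycle. Thus every $r_e$ vanishes. Each $\psi_v$ then extends harmonically to the compact surface $\Sigma_v$ and is constant, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{Seq_th}}

By Proposition~\ref{Osc_prp}, for every $i$ the estimates of Lemma~\ref{Estimate_lm} hold with $O(1)$ in place of $O(R_n)$. For $i\notin I_v$, the numbers $t_{v,i,n}$ have a positive limit by (\ref{Small_e}). We replace them by $1$, which does not affect the estimates.

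Pass to a subsequence along which the bounded integers $s_{e,i,n}$ are constant, equal to $s_{e,i}$. The sections $\zeta_{i,n}/t_{v,i,n}$ are locally uniformly bounded, above and away from zero, over $\Sigma_v^*$. Apply Montel's theorem in the frames of Lemma~\ref{Frame_lm}. A further subsequence converges locally uniformly to a nowhere zero holomorphic section $\zeta_{v,i}$ of $u_v^*L_i$ over $\Sigma_v^*$. For $i\notin I_v$ this section is $\sigma_i\circ u_v$. By (\ref{Est2_e}), $|\zeta_{v,i}|$ is comparable to $|z_e|^{s_{e,i}}$ near each special point $e$ of $\Sigma_v$. So $\zeta_{v,i}$ is meromorphic, of order $s_{e,i}$ at $e$. These orders are given by $\mfs$ at the marked points, and are opposite at the nodes by (\ref{Neck_e}). Thus $f=(\zeta_{v,i})$ is a pre-log map over $h$ of contact type $\mfs$, and (\ref{Conv_e}) holds.

The constant $c_{e,i,n}$ in (\ref{Normal_e}) is the exponential of the mean of $\log(z_e^{-s_{e,i}}\zeta_{i,n}/\nu_n)$ over $|z_e|=1$. Uniform convergence on this circle and the mean value property therefore give
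$$
c_{e,i,n}/t_{v(e),i,n}\longrightarrow\eta_{e,i}/\nu(e),
$$
where $\eta_{e,i}$ is the leading coefficient of $f$. Since $\nu(e)=\nu(e')$, it follows from (\ref{Neck_e}) that
$$
\delta_{e,n}^{s_{e,i}}\,\frac{t_{v(e),i,n}}{t_{v(e'),i,n}}
=\frac{c_{e',i,n}/t_{v(e'),i,n}}{c_{e,i,n}/t_{v(e),i,n}}
\longrightarrow\frac{\eta_{e',i}}{\eta_{e,i}}\qquad\forall~e\in\vec\E,~i\in[N].
$$
In other words, $P(x_n)\to\eta$ for $x_n=\big((\delta_{e,n}),(t_{v,i,n})_{i\in I_v}\big)$. All coordinates of $x_n$ tend to zero by (\ref{Small_e}). By Lemma~\ref{Criterion_lm}, $f$ is a log map.\qed

\subsection{Proof of Theorem~\ref{Main_th}}

\textbf{Charts.} Let $V$ be a uniformizing chart around a stable map $h$, with family $\cC$ and group $G$. Choose small necks at the nodes of $h$. After shrinking $V$, all nodes of all the $h_p$ lie in these necks. We may also assume that, for each node of $h$, the images of the corresponding necks lie in one ball in $X$, over which we trivialize the $L_i$.

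Let $\widetilde V$ be the set of pairs $(p,f)$, where $p\in V$ and $f$ is a log map over $h_p$ of contact type $\mfs$. Let $m(f)\in\Z^{\vec\E\times[N]}$ list the winding numbers of the sections of $f$ along the circles $|z_e|=1$. At the nodes of $h_p$ these numbers are the orders of $f$, so they determine $f$. We can therefore topologize $\widetilde V$ by the injection
$$
\widetilde V\longrightarrow V\times\Z^{\vec\E\times[N]},\qquad(p,f)\longmapsto\big(p,m(f)\big).
$$

We claim that $\widetilde V$ is compact, and that $(p_n,f_n)\to(p,f)$ if and only if $p_n\to p$ and $f_n$ converges to $f$ in $\cC$. The ``if'' part holds because winding numbers are unchanged by constant factors and by uniformly small perturbations. Together with Theorem~\ref{Seq_th}, it gives compactness. Conversely, let $(p_n,f_n)\to(p,f)$. By Theorem~\ref{Seq_th}, every subsequence of $f_n$ has a further subsequence converging in $\cC$ to a log map over $h_p$. This limit has winding numbers $m(f)$, so it is $f$. The constants in (\ref{Conv_e}) can be fixed in advance by normalizing the sections at one point of each component. Hence the whole sequence converges to $f$, and the claim follows.

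By the claim, $G$ acts on $\widetilde V$ by homeomorphisms. The quotient $\widetilde V/G$ is compact and metrizable. By Theorem~\ref{Gromov_th}(3), its underlying set is $\iota^{-1}(V/G)$.

\medskip\noindent
\textbf{The topology.} Log-Gromov limits are unique up to isomorphism. Indeed, Theorem~\ref{Gromov_th}(2) identifies the stable maps underlying two limits, and two nonzero limits of rescalings of the same sections are proportional.

A convergent sequence in $\widetilde V/G$ lifts to a convergent sequence in $\widetilde V$, and so log-Gromov converges. Conversely, suppose that a sequence in $\widetilde V/G$ log-Gromov converges to $[f]$. By uniqueness, $[f]$ is its only possible cluster point in the compact space $\widetilde V/G$, so it converges to $[f]$ there. Thus the two notions of convergence agree on $\widetilde V/G$.

Call a subset of $\Mlog$ open if every sequence that log-Gromov converges to one of its points eventually lies in it. Then $\iota$ and the maps $\widetilde V/G\to\Mlog$ are continuous. Let $O$ be the interior of $V/G$ in $\Mst$. By the previous paragraph, the open set $\iota^{-1}(O)$ carries the metrizable topology induced from $\widetilde V/G$. In particular, convergence in $\Mlog$ is log-Gromov convergence.

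Two points with different images are separated by $\iota$, and two points with the same image lie in one set $\iota^{-1}(O)$. So $\Mlog$ is Hausdorff. Finitely many sets $O$ cover $\Mst$, so $\Mlog$ is compact and second countable. By Urysohn's theorem it is metrizable. The fibers of $\iota$ are finite because $m$ takes finitely many values on the compact space $\widetilde V$. This proves (1).

\medskip\noindent
\textbf{Local embedding.} Let $f$ be a log map over $h$. The stabilizer of $(o,f)\in\widetilde V$ in $G$ is $\Aut(f)$. Choose a compact $\Aut(f)$-invariant neighborhood $\widetilde W$ of $(o,f)$ on which $m$ is constant, and which is disjoint from its translates by $G\setminus\Aut(f)$. Then $\widetilde W/\Aut(f)$ is a neighborhood of $[f]$. The projection $\widetilde W\to V$ is an equivariant homeomorphism onto a closed subset $W$. If $\Aut(f)=G$, then $W/G\to V/G$ is an embedding. This proves (2).

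\medskip\noindent
\textbf{Genus zero.} Take two log maps over the same genus zero stable map. Fix $i$, and let $d_e$ be the difference of their orders at $e\in\vec\E$. Then $d_{e'}=-d_e$. Also $\sum_{v(e)=v}d_e=0$ for each $v$, because the two sections over $\Sigma_v$ have divisors of the same degree and equal orders at the marked points. The dual graph is a tree, so each edge $e$ separates it. Summing over the vertices on one side gives $d_e=0$. Hence $\iota$ is injective. A continuous injection from a compact space to a Hausdorff space is an embedding, which proves (3).\qed

%--------------------------------------------------------------
\section{Comments on automorphisms}\label{Aut_s}

A stable map can have several log lifts, and its automorphisms can permute them; see \cite[Exs~2.17, 2.18]{FT1}. If such an automorphism disappears under deformation, then $\iota$ can be branched. The next example shows that this does happen.

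\begin{proposition}\label{Example_prp}
Let $X=\PP^1$ with its standard K\"ahler structure, $D=\{0\}$, $A=3[\PP^1]$, $g=1$, $k=2$, and $\mfs=(3,0)$. There is no compact topology on $\Mlog$ for which $\iota$ is continuous and locally injective.
\end{proposition}

\begin{proof}
Take three copies $\Sigma_0,\Sigma_1,\Sigma_2$ of $\PP^1$. Attach $0\in\Sigma_0$ to $1\in\Sigma_1$, and attach the points $0,\infty\in\Sigma_1$ to the points $0,\infty\in\Sigma_2$, respectively. Map $\Sigma_0$ to $X$ by $z\mapsto z^3$, and map $\Sigma_1\cup\Sigma_2$ to $0$. For $x\in\C\setminus\{0,1\}$, mark the points $z^1=1$ and $z^2=x$ of $\Sigma_2$. This gives a continuous family of stable maps $h_x$ of genus one.

In a pre-log map over $h_x$, the section over $\Sigma_1$ has a pole of order $3$ at $1$. Its orders at $(0,\infty)$ are therefore $(j,3-j)$ for some $j\in\Z$. The section over $\Sigma_2$ then has orders $(-j,j-3,3)$ at $(0,\infty,1)$. Such sections exist for every $j$. Definition~\ref{Log_df}(1) asks for positive numbers with
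$$
\tau_1=3\lambda_1,\qquad\tau_2-\tau_1=j\lambda_0=(3-j)\lambda_\infty,
$$
where the nodes are labeled by their positions on $\Sigma_1$. This is solvable exactly when $j\in\{1,2\}$. In these two cases all orders at the nodes are nonzero, so $P(\delta,1)=\eta$ can be solved one node at a time. Thus there are exactly two log maps over $h_x$.

Every automorphism of $h_x$ preserves each component. It exchanges the two log maps if and only if it exchanges the nodes $0$ and $\infty$. It must then act on $\Sigma_2$ by $z\mapsto1/z$, which forces $x=-1$. For $x=-1$, inversion on $\Sigma_1$ and $\Sigma_2$ is such an automorphism. Hence the fiber of $\iota$ over $[h_x]$ has two points for $x\ne-1$, and is a single point $[f]$ for $x=-1$.

Suppose that $\Mlog$ has a compact topology for which $\iota$ is continuous, and let $U$ be an open neighborhood of $[f]$. The image of the complement of $U$ is compact and does not contain $[h_{-1}]$. For $x\neq-1$ close to $-1$, both points over $[h_x]$ therefore lie in $U$. So $\iota$ is not injective on $U$.
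\end{proof}

\begin{remark}
The local injectivity argument in \cite[Sec~3.4]{FT1} compares winding numbers after identifying the necks of a nearby curve with the nodes of $h$. This identification is defined only up to $\Aut(h)$. Fixing it amounts to working in a uniformizing chart, as in Theorem~\ref{Main_th}(2).
\end{remark}

%--------------------------------------------------------------
\end{document}
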